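\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\k}{\Bbbk}
\renewcommand{\hom}{\mathrm{hom}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fct}{\mathrm{Fct}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\smod}{\mathsf{smod}}
\newcommand{\svec}{\mathsf{svec}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\I}{\mathrm{(I)}}
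\newcommand{\II}{\mathrm{(II)}}
\newcommand{\equi}{\stackrel{\sim}{\longrightarrow}}

\title[Polynomial functors and Schur superalgebras]
{A binomial identity for spin polynomial functors and Schur superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Axtell's theorem that, for $m,n\ge d$, the
categories $\Pol^\I_d$ and $\Pol^\II_d$ of strict polynomial functors on
superspaces are equivalent to the categories of finite dimensional
supermodules over the Schur superalgebras $\Sc(m|n,d)$ and $\Qc(n,d)$.
Both equivalences follow at once from a formula expressing the $d$-th
tensor power of a sum through its partial sums with at most $d$ terms.
No basis or decomposition of a divided power is needed.
\end{abstract}

\maketitle

\section{Introduction}

Friedlander and Suslin \cite[Theorem 3.2]{FS} showed that a strict
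polynomial functor of degree $d$ carries the same information as its
value at $\k^n$, regarded as a module over the Schur algebra $S(n,d)$,
as soon as $n\ge d$. Axtell \cite{A1} extended this to superspaces over
a field of characteristic different from $2$. His main result,
\cite[Theorem 4.2]{A1}, says that evaluation gives equivalences
\[
\Pol^\I_d\ \equi\ {}_{\Sc(m|n,d)}\smod,\qquad
\Pol^\II_d\ \equi\ {}_{\Qc(n,d)}\smod
\]
for $m,n\ge d$. Here $\Sc(m|n,d)$ and $\Qc(n,d)$ are the Schur
superalgebras studied in \cite{Donkin} and \cite{BK}.

The proofs that we know rest on the structure of divided powers. The
one in \cite{A1}, which adapts the appendix of Touz\'e's paper
\cite{Touze}, describes $\Gamma^d$ of a superspace by ordinary divided
and exterior powers, extracts a basis of every morphism space, and
factors each basis element through the evaluation object. It concludes
with projective generators and presentations. The generalization in
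\cite{A2} follows the same plan. In the ungraded case, Krause
\cite[\S2]{Krause} uses the exponential property to split the
representable functors into tensor products $\Gamma^\lambda$, and then
applies the Morita theorem for a small projective generator.

Our purpose is to show that this structure theory can be dropped. We
use instead the identity
\begin{equation}\label{eq:identity}
(x_1+\dots+x_r)^{\otimes d}
=\sum_{\substack{J\subseteq\{1,\dots,r\}\\ |J|\le d}}
\binom{d-r}{d-|J|}\Big(\sum_{i\in J}x_i\Big)^{\otimes d}.
\end{equation}
Take the $x_i$ to be the projections of an object onto its rank one
summands. The left side is then the identity morphism, and every term
on the right factors through the evaluation object. From this
factorization one writes down the inverse of evaluation on morphisms.
The only morphisms we construct are tensor powers of even maps, so no
signs arise in the factorization and one argument serves for both
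types.

The ingredients are old. Formula \eqref{eq:identity} is a form of
inclusion--exclusion, known for instance in numerical integration
\cite{XR}. For $r=d+1$ it says that $x\mapsto x^{\otimes d}$ is
polynomial of degree at most $d$ in the sense of Eilenberg and Mac~Lane
\cite{EM}. The closest earlier argument known to us is that of Xantcha
\cite{Xantcha}, in his extension of a theorem of Pirashvili on
non-strict polynomial functors. He applies the Eilenberg--Mac~Lane
relation inductively to coordinate projections, to show that a functor
of degree $d$ vanishing in rank $d$ is zero, and then invokes Morita
theory. Our contribution is to apply this idea, in closed form, inside
the super categories of divided powers.

The paper is arranged as follows. Sections \ref{sec:super} and
\ref{sec:functors} recall the definitions. In Section \ref{sec:main} we
prove \eqref{eq:identity} and deduce Axtell's theorem, which is Theorem
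\ref{thm:main} below. Appendix \ref{app} gives a direct proof of the
standard Morita criterion used in the deduction. The proof as a whole
relies on no result from the works cited.

\section{Superspaces and supermodules}\label{sec:super}

\subsection{Conventions}
Throughout, $\k$ is a field of characteristic different from $2$ and
$d\ge0$ is an integer. A \emph{superspace} is a $\Z_2$-graded vector
space $M=M_0\oplus M_1$, and $|v|$ is the parity of a homogeneous
element. Formulas involving parities are extended by linearity. We
write $\svec_\k$ for the category of finite dimensional superspaces and
all linear maps, $\Pi$ for reversal of parity, and
$\k^{m|n}=\k^m\oplus(\Pi\k)^n$. The symbol $\simeq$ denotes an even
isomorphism.

For a superalgebra $\A$, the categories of finite dimensional left and
right supermodules are ${}_\A\smod$ and $\smod_\A$. Their morphisms need
not be even. They are the linear maps satisfying, respectively,
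\[
\varphi(av)=(-1)^{|\varphi||a|}a\varphi(v),\qquad
\varphi(va)=\varphi(v)a .
\]

\subsection{Rank one summands}\label{sec:rankone}
Let $\C(1)=\k\oplus\k c$ be the Clifford superalgebra, with $c$ odd and
$c^2=1$, and let $\U(1)$ be its right regular supermodule. We put
$\B=\k$ in \emph{type I} and $\B=\C(1)$ in \emph{type II}.

Every $V\in\smod_\B$ has a homogeneous $\B$-basis. This is clear in
type I. In type II the element $c$ maps $V_0$ bijectively onto $V_1$,
so any $\k$-basis of $V_0$ will do. Thus
\begin{equation}\label{eq:lines}
V=L_1\oplus\dots\oplus L_r,
\end{equation}
where $L_i\simeq\k$ or $\Pi\k$ in type I, and $L_i\simeq\U(1)$ in
type II.

\subsection{Divided powers}
The group $\Si_d$ acts on the right of $M^{\otimes d}$, an adjacent
transposition acting on its two factors by
$v\otimes w\mapsto(-1)^{|v||w|}w\otimes v$. The superspace of
invariants is denoted by $\Gamma^dM$. If $x\in M$ is even, then
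$x^{\otimes d}$ is an even element of $\Gamma^dM$.

\section{Strict polynomial functors of both types}\label{sec:functors}

The definitions in this section are those of \cite[\S3]{A1}.

\subsection{The categories $\Gamma^d\smod_\B$}
The category $\Gamma^d\smod_\B$ has the same objects as $\smod_\B$, and
\[
\hom(V,W)=\Gamma^d\Hom_\B(V,W).
\]
Morphisms are composed as operators on tensor powers, where tensor
products of maps act by the rule
$(f\otimes g)(v\otimes w)=(-1)^{|g||v|}f(v)\otimes g(w)$.

To see that this makes sense, let $X$ be the $\k$-span of a homogeneous
$\B$-basis of $V$. The tensor products of basis vectors form a
$\B^{\otimes d}$-basis of $V^{\otimes d}$. Hence restriction identifies
the map
\[
\Hom_\B(V,W)^{\otimes d}\longrightarrow
\Hom_{\B^{\otimes d}}(V^{\otimes d},W^{\otimes d})
\]
with the usual isomorphism
$\Hom_\k(X,W)^{\otimes d}\simeq\Hom_\k(X^{\otimes d},W^{\otimes d})$.
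It carries the action of $\Si_d$ to conjugation, as one sees on adjacent
transpositions. So $\hom(V,W)$ is the space of linear maps
$V^{\otimes d}\to W^{\otimes d}$ commuting with $\B^{\otimes d}$ and
$\Si_d$, and such maps are closed under composition.

We need only one property of this composition. For composable
\emph{even} $\B$-homomorphisms $a$ and $b$,
\begin{equation}\label{eq:power}
a^{\otimes d}\,b^{\otimes d}=(ab)^{\otimes d},
\quad\text{and $\Id_V^{\otimes d}$ is the identity morphism of $V$.}
\end{equation}

\subsection{Schur superalgebras}
Put $P=\k^{m|n}$ in type I and $P=\U(1)^{\oplus n}$ in type II. The
endomorphism superalgebra of $P$ in $\Gamma^d\smod_\B$ is, in the two
cases, the \emph{Schur superalgebra}
\[
\Sc(m|n,d)=\End_{\k\Si_d}(P^{\otimes d}),\qquad
\Qc(n,d)=\End_{\W(d)}(P^{\otimes d}).
\]
Here $\W(d)=\C(1)^{\otimes d}\rtimes\Si_d$ is the Sergeev superalgebra.

\subsection{Functors and evaluation}\label{sec:eval}
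Let $\V$ be a category \emph{enriched over $\svec_\k$}: its morphism
sets are finite dimensional superspaces, and composition is bilinear
and even. The objects of $\Fct_\k(\V,\svec_\k)$ are the functors
$\V\to\svec_\k$ that act on morphisms by even linear maps. A homogeneous
morphism $\eta:S\to T$ is a family of linear maps $\eta_V:S(V)\to T(V)$,
all of parity $|\eta|$, such that
\begin{equation}\label{eq:natural}
\eta_W\,S(f)=(-1)^{|\eta||f|}\,T(f)\,\eta_V\qquad(f:V\to W).
\end{equation}
A general morphism is the sum of an even and an odd one. The sign in
\eqref{eq:natural}, written out in \cite[\S2.1]{Drupieski}, matches the
sign for left supermodules. Thus for $P\in\V$ and $\E=\hom(P,P)$ we have
an \emph{evaluation functor}
\[
\Fct_\k(\V,\svec_\k)\longrightarrow{}_\E\smod,
\qquad T\mapsto T(P),\quad\eta\mapsto\eta_P .
\]
The categories of \emph{strict polynomial functors} of degree $d$ are
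\[
\Pol^\I_d=\Fct_\k(\Gamma^d\svec_\k,\svec_\k),\qquad
\Pol^\II_d=\Fct_\k(\Gamma^d\smod_{\C(1)},\svec_\k).
\]

\section{Strict polynomial functors and Schur superalgebras}
\label{sec:main}

\subsection{The binomial identity}
For $a\in\Z$ and $j\ge0$, let $\binom aj$ be the coefficient of $t^j$ in
$(1+t)^a\in\Z[[t]]$. It is an integer even when $a$ is negative, so it
may be read in $\k$. Below, $J$ runs over subsets of $\{1,\dots,r\}$,
and $|J|$ is the number of elements of $J$.

\begin{lemma}\label{lem:identity}
Let $x_1,\dots,x_r$ be elements of a vector space, and put
$x_J=\sum_{i\in J}x_i$. Then
\[
(x_1+\dots+x_r)^{\otimes d}
=\sum_{|J|\le d}\binom{d-r}{d-|J|}\,x_J^{\otimes d}.
\]
\end{lemma}

\begin{proof}
Expand both sides, and consider a term
$x_{i_1}\otimes\dots\otimes x_{i_d}$ with $s$ distinct indices. It
appears once on the left. On the right it appears once in
$x_J^{\otimes d}$ for each $J$ containing these indices, and there are
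$\binom{r-s}{j}$ such sets of size $s+j$. Its total coefficient is
therefore
\[
\sum_{j=0}^{d-s}\binom{r-s}{j}\binom{d-r}{d-s-j}.
\]
This is the coefficient of $t^{d-s}$ in
$(1+t)^{r-s}(1+t)^{d-r}=(1+t)^{d-s}$, which is $1$.
\end{proof}

For example, when $d=2$ and $r=3$ the lemma reads
\[
(x+y+z)^{\otimes2}=(x+y)^{\otimes2}+(x+z)^{\otimes2}+(y+z)^{\otimes2}
-x^{\otimes2}-y^{\otimes2}-z^{\otimes2}.
\]

\subsection{The two equivalences}

\begin{theorem}[{Axtell \cite[Theorem 4.2]{A1}}]\label{thm:main}
If $m,n\ge d$, then the evaluation functors at $\k^{m|n}$ and at
$\U(1)^{\oplus n}$ are equivalences
\[
\Pol^\I_d\ \equi\ {}_{\Sc(m|n,d)}\smod
\qquad\text{and}\qquad
\Pol^\II_d\ \equi\ {}_{\Qc(n,d)}\smod .
\]
\end{theorem}

\begin{proof}
Decompose $V\in\smod_\B$ as in \eqref{eq:lines}, and let
$e_i\in\End_\B(V)$ be the projection onto $L_i$. Suppose $|J|\le d$.
Since $m,n\ge d$, the image $\bigoplus_{i\in J}L_i$ of $e_J$ is evenly
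isomorphic to a direct summand of $P$. Hence $e_J=a_Jb_J$ for some even
$\B$-homomorphisms $a_J:P\to V$ and $b_J:V\to P$. As
$\Id_V=e_1+\dots+e_r$, Lemma \ref{lem:identity} and \eqref{eq:power}
give
\[
\Id_V^{\otimes d}
=\sum_{|J|\le d}\binom{d-r}{d-|J|}\,a_J^{\otimes d}\,b_J^{\otimes d}.
\]
So in $\Gamma^d\smod_\B$ the identity of every object is a finite sum of
composites $V\to P\to V$ of even morphisms. Proposition
\ref{prop:morita} now applies.
\end{proof}

\begin{remark}
The proof is explicit. By \eqref{eq:extend} below, the unique morphism
$S\to T$ extending a supermodule homomorphism $\varphi:S(P)\to T(P)$ is
\[
\eta_V=\sum_{|J|\le d}\binom{d-r}{d-|J|}\,
T(a_J^{\otimes d})\,\varphi\,S(b_J^{\otimes d}).
\]
\end{remark}

\appendix

\section{Evaluation on $\svec_\k$-enriched categories}\label{app}

The following criterion is standard Morita theory; compare the appendix
of \cite{Touze} and \cite[Proposition A.1]{A1}. We verify it by direct
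calculation, in the notation of Section \ref{sec:eval}.

\begin{proposition}\label{prop:morita}
Let $\V$ be enriched over $\svec_\k$, let $P\in\V$, and put
$\E=\hom(P,P)$. Suppose that for every $V\in\V$ there are finitely many
even morphisms $\alpha_i:P\to V$ and $\beta_i:V\to P$ with
$\sum_i\alpha_i\beta_i=\Id_V$. Then evaluation at $P$ is an equivalence
$\Fct_\k(\V,\svec_\k)\equi{}_\E\smod$.
\end{proposition}

\begin{proof}
Fix such a family for each object.

\emph{Evaluation is faithful.} Since the $\alpha_i$ are even, any
morphism $\eta:S\to T$ satisfies
\[
\eta_V=\sum_i\eta_V\,S(\alpha_i)\,S(\beta_i)
=\sum_iT(\alpha_i)\,\eta_P\,S(\beta_i).
\]
Thus $\eta$ is determined by $\eta_P$.

\emph{Evaluation is full.} Given a homogeneous $\E$-homomorphism
$\varphi:S(P)\to T(P)$, define maps of the same parity by
\begin{equation}\label{eq:extend}
\eta_V=\sum_iT(\alpha_i)\,\varphi\,S(\beta_i).
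\end{equation}
Let $f:V\to W$ be homogeneous, and let $(\alpha'_j,\beta'_j)$ be the
family chosen for $W$. Each $\beta'_jf\alpha_i$ is an element of $\E$ of
parity $|f|$, so
\begin{align*}
\eta_W\,S(f)
&=\sum_{i,j}T(\alpha'_j)\,\varphi\,S(\beta'_jf\alpha_i)\,S(\beta_i)\\
&=(-1)^{|\varphi||f|}\sum_{i,j}
T(\alpha'_j)\,T(\beta'_jf\alpha_i)\,\varphi\,S(\beta_i)
=(-1)^{|\varphi||f|}\,T(f)\,\eta_V .
\end{align*}
Hence $\eta$ is a morphism. For $V=P$ the $\beta_i$ are even elements of
$\E$, and therefore $\eta_P=\sum_iT(\alpha_i\beta_i)\varphi=\varphi$.

\emph{Evaluation is essentially surjective.} Given $M\in{}_\E\smod$, put
\[
T(V)=\hom(P,V)\otimes_\E M,\qquad T(f)(g\otimes x)=fg\otimes x .
\]
Each $T(V)$ is a finite dimensional superspace, and $f\mapsto T(f)$ is
even, linear and functorial. Finally $T(P)=\E\otimes_\E M\simeq M$ as
$\E$-supermodules.
\end{proof}

\end{document}
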